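\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal B}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Hamiltonicity of triple systems: a short proof]{A short proof that triple
systems with high minimum degree are Hamiltonian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
R\"odl, Ruci\'nski, Schacht, and Szemer\'edi proved that, for large $n$, a
$3$-uniform hypergraph on $n$ vertices has a tight Hamiltonian cycle if each
vertex lies in at least $0.8\binom{n-1}2$ edges. We give a short proof that uses
only averaging, Chernoff's bound, and the Erd\H os--Gallai theorem on paths in
graphs.
\end{abstract}

\maketitle

\section{Introduction}

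By a theorem of Dirac~\cite{Dirac}, minimum degree $n/2$ forces a Hamiltonian
cycle in a graph on $n\ge3$ vertices. Katona and Kierstead~\cite{KK} started the
search for analogues in hypergraphs. This note concerns the analogue for vertex
degrees in triple systems.

A \emph{$3$-graph} $H$ on a set $V$ is a family of $3$-element subsets of $V$,
called \emph{edges}. We write $\delta(H)$ for the least number of edges containing
a vertex. A \emph{(tight) path} is a sequence of at least two distinct vertices in
which any three consecutive vertices form an edge. In particular, any two vertices
form a path. A \emph{(tight) cycle} is a cyclic sequence with the same property,
and it is \emph{Hamiltonian} if it contains every vertex. Let $h(n)$ be the least
integer such that all $n$-vertex $3$-graphs with $\delta(H)\ge h(n)$ have a
Hamiltonian cycle.

Glebov, Person, and Weps~\cite{GPW} bounded $h(n)/\binom{n-1}2$ away from $1$, and
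R\"odl and Ruci\'nski~\cite{RR} brought the bound down to about $0.92$. The next
step was the following theorem of R\"odl, Ruci\'nski, Schacht, and
Szemer\'edi~\cite{RRSS}, which we reprove here.

\begin{theorem}\label{main}
For all sufficiently large $n$ we have $h(n)\le 0.8\binom{n-1}2$.
\end{theorem}

The proof in~\cite{RRSS} uses the weak hypergraph regularity lemma, the perfect
matching theorem of~\cite{HPS}, Erd\H os's theorem on complete partite
hypergraphs, a lower bound on the number of triangles in a graph, and Janson's
inequality. Later Reiher, R\"odl, Ruci\'nski, Schacht, and
Szemer\'edi~\cite{RRRSS} showed that $h(n)=(5/9+o(1))\binom{n-1}2$, by analysing
robustly connected subgraphs of link graphs and counting connecting paths and
two-part absorbers. Lang and Sanhueza-Matamala obtained this again from general
embedding theorems, based on hypergraph regularity~\cite{LS1} and on covers by
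blow-ups~\cite{LS2}. Our argument does not reach $5/9$, but it needs none of these
tools.

The main simplification is that absorbers and connecting paths are never counted.
It is enough to find \emph{one} of each outside a given small set, and both come
from a single averaging step (Lemma~\ref{avg}).

Several ideas are borrowed. The absorbing method and the shape of the absorbers
are due to R\"odl, Ruci\'nski, and Szemer\'edi~\cite{RRS}. From~\cite{RRSS} we
take the idea of raising the co-degree of an end-pair step by step, with the same
intermediate values, and the idea of ignoring edges that contain no pair of large
co-degree. Giving each reservoir vertex its own absorber, and passing leftover
vertices through the reservoir, is the reservoir method that Allen, B\"ottcher,
Kohayakawa, and Person~\cite{ABKP} used in random hypergraphs. K\"uhn and
Osthus~\cite{KO} independently used a very similar method. Finally, the proof of
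Lemma~\ref{cover} is a pared-down version of the exchange argument with
``societies'' in~\cite[Section~7]{RRRSS}.

\section{Outline of proof and preliminaries}

\subsection{Outline}
We call a pair of vertices good if it lies in roughly $0.3n$ edges or more, and a
path good if both its end-pairs are good. The cycle is built in four steps.
\begin{enumerate}
\item Choose a small set $R$ through which good pairs can be connected.
\item Build a good path $A$ outside $R$ with a separate place for inserting each
vertex of~$R$.
\item Cover all vertices outside $R$ and $A$ by few good paths.
\item Join all paths into a cycle through $R$, and insert the unused vertices of
$R$ into $A$.
\end{enumerate}

\subsection{Preliminaries}
We quote two classical results. For the second see~\cite[Corollary~2.3]{JLR}.

\begin{theorem}[Erd\H os and Gallai~\cite{EG}]\label{EG}
A graph with average degree greater than $k-2$ contains a path on $k$ vertices.
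\end{theorem}

\begin{lemma}[Chernoff's bound]\label{chernoff}
If $X$ is a binomial random variable with mean $\lambda$, then
$\mathbb P(|X-\lambda|\ge\lambda/2)\le2e^{-\lambda/12}$.
\end{lemma}

From now on $n$ is sufficiently large, $\eps=0.001$, and $H$ is a $3$-graph on an
$n$-element set $V$ with $\delta(H)\ge\lfloor0.8\binom{n-1}2\rfloor$. Thus every
vertex lies in at most $0.2\binom{n-1}2+1\le n^2/10$ triples that are not edges.
The \emph{weight} of a pair of distinct vertices $x,y$ is
\[
w(xy)=\frac1n\,\bigl|\{z\in V\setminus\{x,y\}\colon xyz\notin H\}\bigr|.
\]
Counting each non-edge at $x$ twice, we get
\begin{equation}\label{sum}
\sum_{y\ne x}w(xy)\le 0.2n\qquad\text{for every }x\in V.
\end{equation}
A pair is \emph{good} if its weight is at most $0.7$. By~\eqref{sum},
\begin{equation}\label{bad}
\text{every vertex lies in at most $2n/7$ pairs that are not good.}
\end{equation}
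A path $v_1\dots v_k$ is \emph{good} if $v_1v_2$ and $v_{k-1}v_k$ are good pairs.

\begin{lemma}\label{avg}
Let $F\subseteq V$ with $|F|\le\eps n$, let $u,v\in F$, and let $E$ be a possibly
empty set of pairs inside $F$ of total weight at most $t<0.999$. Then some vertex
$x\notin F$ forms an edge with every pair in $E$ and satisfies
\[
w(ux)+w(vx)\le\frac{0.4}{0.999-t}.
\]
We allow $u=v$, in which case the bound reads $w(ux)\le0.2/(0.999-t)$.
\end{lemma}

\begin{proof}
At least $(1-\eps-t)n$ vertices $x\notin F$ form an edge with every pair in $E$.
By~\eqref{sum}, the sum of $w(ux)+w(vx)$ over these vertices is at most $0.4n$.
Take one with the smallest value.
\end{proof}

\section{The four lemmas}

The first two lemmas are proved by choosing vertices one at a time with
Lemma~\ref{avg}. Each time, we add to the given set $F$ all vertices named so far.
There are at most $16$ of them, so the enlarged set has at most $\eps n$ elements,
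and each chosen vertex is new.

\subsection{The Connecting Lemma}
A \emph{connector} from an ordered pair $(a,b)$ to an ordered pair $(c,d)$ is a
sequence $x_1\dots x_{12}$ such that $abx_1\dots x_{12}cd$ is a path.

\begin{lemma}[Connecting Lemma]\label{conn}
If $ab$ and $cd$ are disjoint good pairs and $|F|\le\eps n/2$, then there is a
connector from $(a,b)$ to $(c,d)$ that avoids $F$.
\end{lemma}

\begin{proof}
By Lemma~\ref{avg}, a path whose last pair has weight at most $t$ can be extended
by one vertex so that the new last pair has weight at most $0.2/(0.999-t)$.
Starting from $ab$, five such steps give the successive bounds
\[
0.7\ \to\ 0.67\ \to\ 0.61\ \to\ 0.52\ \to\ 0.42\ \to\ 0.35
\]
and a path $abx_1\dots x_5$ with $w(x_4x_5)\le0.35$. In the same way we obtain a
path $dcx_{12}\dots x_8$ with $w(x_8x_9)\le0.35$. Next choose $x_6$ with
$x_4x_5x_6\in H$ and
\[
w(x_5x_6)+w(x_6x_8)\le0.4/0.649<0.62.
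\]
The pairs $x_5x_6$, $x_6x_8$, and $x_8x_9$ have total weight at most $0.97$, so we
can choose $x_7$ forming an edge with all three. Then $abx_1\dots x_{12}cd$ is a
path.
\end{proof}

\subsection{The Absorbing Lemma}
An \emph{absorber} for a vertex $z$ is a good path $abcd$ such that $abzcd$ is
also a path.

\begin{lemma}[Absorbing Lemma]\label{abs}
If $z\in V$ and $|F|\le\eps n/2$, then $z$ has an absorber that avoids $F$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{avg} four times to choose, in this order,
\begin{itemize}
\item $b$ with $w(zb)\le0.2/0.999<0.201$;
\item $c$ with $zbc\in H$ and $w(zc)+w(bc)\le0.4/0.798<0.502$;
\item $a$ with $abz,abc\in H$ and $w(ab)\le0.2/0.296<0.7$, using
$w(zb)+w(bc)\le0.703$;
\item $d$ with $zcd,bcd\in H$ and $w(cd)\le0.2/0.497<0.7$, using
$w(zc)+w(bc)\le0.502$.
\end{itemize}
Then $abcd$ and $abzcd$ are paths, and $ab$ and $cd$ are good.
\end{proof}

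\subsection{The Reservoir Lemma}
Set $p=10^{-5}$ and $\gamma=p^{13}$.

\begin{lemma}[Reservoir Lemma]\label{res}
There is a set $R\subseteq V$ with $|R|\le2pn$ such that
\begin{enumerate}
\item[(a)] every vertex forms a good pair with at least $\gamma n$ vertices of
$R$, and
\item[(b)] for all disjoint good pairs $ab$ and $cd$, the set $R$ contains at
least $\gamma n$ disjoint connectors from $(a,b)$ to $(c,d)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each choice of $(a,b)$ and $(c,d)$ fix a maximal family of disjoint
connectors. By Lemma~\ref{conn} it covers more than $\eps n/2$ vertices, so it has
more than $\eps n/24>4pn$ members. Put each vertex into $R$ independently with
probability $p$. The number of members of a fixed family that lie inside $R$ is
binomial with mean at least $4p^{13}n=4\gamma n$. By~\eqref{bad}, the number of
vertices of $R$ forming a good pair with a fixed vertex is binomial with mean at
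least $pn/2\ge4\gamma n$. Finally, $|R|$ is binomial with mean $pn$. By
Lemma~\ref{chernoff}, with positive probability each of these at most $n^4+n+1$
variables differs from its mean by less than half of that mean.
\end{proof}

\subsection{The Cover Lemma}
The last lemma rests on the following observation. A graph path on $2k$ vertices
whose edges all form hyperedges with each of $k$ further vertices yields a tight
path on $3k$ vertices. So it pays to exchange a set of covered vertices for such a
graph path through more than two thirds of them.

\begin{lemma}[Cover Lemma]\label{cover}
Let $\mu>0$ be fixed and $n$ sufficiently large. Every set $W\subseteq V$ with
$|W|\ge(1-\eps)n$ can be partitioned into at most $\mu n$ parts, each of which is
a good path or a single vertex.
\end{lemma}

\begin{proof}
Fix an integer $\ell\ge\max\{2,2/\mu\}$. A \emph{block} is a set of $3\ell$
vertices of $W$ that can be partitioned into a good path and at most two single
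vertices. Let $\cB$ be a largest family of disjoint blocks and let $U\subseteq W$
be the set of vertices it misses. This gives a partition of $W$ into at most
$n/\ell+|U|$ parts of the required kind. Hence it suffices to prove $|U|\le K$,
where $K=30\bigl(150\ell+51\ell\,(150\ell)!\bigr)$. Suppose that $|U|>K$.

Split $U$ into sets of size $3\ell$ and a remainder of fewer than $3\ell$
vertices. These sets of size $3\ell$ and the members of $\cB$ are called
\emph{cells}. A pair is \emph{crossing} if its vertices lie in two different
cells. There are at least $\binom{|W|}2-6\ell n\ge0.49n^2$ crossing pairs.

For $u\in U$ let $L_u$ be the graph on $V$ consisting of the pairs $xy$ such that
$uxy\in H$ and at least one of $ux$, $uy$ is good. By the degree condition
and~\eqref{bad}, the number of pairs not in $L_u$ is at most
\[
n+\frac{n^2}{10}+\frac12\Bigl(\frac{2n}7\Bigr)^2\le0.141n^2<0.29\cdot0.49n^2 .
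\]
So $L_u$ misses less than $29\%$ of the crossing pairs.

Let $S$ be the union of $50$ distinct cells chosen uniformly at random. It
contains exactly $\binom{50}2(3\ell)^2$ crossing pairs, and all crossing pairs are
equally likely to lie in it. By Markov's inequality, for each $u\in U$, with
probability at least $1/30$ the graph $L_u$ misses at most $30\%$ of the crossing
pairs in $S$. In that event $L_u[S]$ has average degree at least
$0.7\cdot49\cdot3\ell>102\ell$, and by Theorem~\ref{EG} it contains a path on
$102\ell$ vertices.

We may therefore fix $S$ such that $L_u[S]$ contains such a path for at least
$|U|/30$ vertices $u\in U$. More than $51\ell\,(150\ell)!$ of these vertices lie
outside $S$, while $S$ contains at most $(150\ell)!$ sequences of $102\ell$
distinct vertices. Hence, with $k=51\ell$, there are distinct
$u_1,\dots,u_k\in U\setminus S$ such that all the graphs $L_{u_i}[S]$ contain the
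same path $a_1b_1a_2b_2\dots a_kb_k$. Then
\[
a_1u_1b_1\;a_2u_2b_2\;\dots\;a_ku_kb_k
\]
is a tight path in $H$. Cut it into $51$ segments of $3\ell$ vertices. For every
$i$, one of $a_iu_i$ and $u_ib_i$ is good, because $a_ib_i\in L_{u_i}$. So each
segment becomes a good path after removing at most one vertex from each end, that
is, its vertex set is a block. These $51$ disjoint blocks lie in $S\cup U$ and
thus meet at most $50$ members of $\cB$. Exchanging those members for the new
blocks contradicts the choice of~$\cB$.
\end{proof}

\section{Proof of Theorem~\ref{main}}

\subsection{Choosing the reservoir}
Let $R$ be given by Lemma~\ref{res}. Note that $R$ is non-empty and
$17|R|\le34pn<\eps n/2$.

\subsection{Building the absorbing path}
Using Lemma~\ref{abs}, choose for each $z\in R$ an absorber $a_zb_zc_zd_z$. Then
join these absorbers into one good path $A$ by $|R|-1$ applications of
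Lemma~\ref{conn}. In every application, $F$ consists of $R$ and all vertices
chosen so far, which is allowed since $|F|\le17|R|$. The path $A$ is disjoint from
$R$ and has at most $16|R|$ vertices.

\subsection{Covering the remaining vertices}
The set $W=V\setminus(R\cup V(A))$ has at least $(1-\eps)n$ elements. By
Lemma~\ref{cover}, it splits into at most $\gamma n/14$ good paths and single
vertices. By Lemma~\ref{res}(a), we can turn each single vertex into a good path
on two vertices by giving it its own partner in $R$. Together with $A$ we now have
disjoint good paths $P_1,\dots,P_m$, where $2\le m\le\gamma n/14+1$. They cover
$V\setminus R$ and at most $m$ vertices of $R$.

\subsection{Closing the cycle}
For $i=1,\dots,m$ in turn, choose a connector from the last pair of $P_i$ to the
first pair of $P_{i+1}$, where $P_{m+1}=P_1$, consisting of unused vertices of
$R$. This is possible, because Lemma~\ref{res}(b) provides $\gamma n$ disjoint
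candidates and at most $13m<\gamma n$ vertices of $R$ are ever used. We obtain a
tight cycle $C$ that contains $A$ and misses only vertices of $R$.

For each $z\in R\setminus V(C)$, replace the segment $a_zb_zc_zd_z$ of $C$ by
$a_zb_zzc_zd_z$. These segments are disjoint, and each keeps its first and last
pair. The result is therefore a tight Hamiltonian cycle in $H$.\qed

\end{document}
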